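\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\cal L}}
\newcommand{\TT}{{\cal T}}
\newcommand{\GG}{{\cal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Finite time extinction of multidimensional waves by viscous damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that on every bounded Lipschitz domain in $\R^d$, $d\ge2$, there is a coefficient
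$a(x,t)\ge0$ for which all finite energy solutions of the Dirichlet problem for
$u_{tt}-\Delta u+a(x,t)u_t=0$ vanish after a fixed finite time. The infimum of the extinction
times equals the geodesic diameter of the domain if $a$ may change sign, and also if $a\ge0$ and
extinction is required only on a subspace of finite codimension. It follows that smooth
nonnegative dampings achieve any prescribed decay. We also obtain exponential stability, with an
arbitrarily large rate, under small bounded perturbations.
\end{abstract}

\emph{Key words:} damped wave equation, superstability, finite time extinction, optimal time,
evolution family, bounded perturbations

\emph{Mathematics Subject Classification: 35B20, 35B40, 35L05, 35L20, 93D15, 93D40}

\section{Introduction}\label{sec:intr}

Let $U(t,\tau)$ be the solution operators of a linear equation
$$
z'(t)=A(t)z(t)
$$
in a Banach space. The equation is {\it superstable} \cite{Bal,CMP} if $\|U(t,\tau)\|$ decays
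faster than every exponential function of $t-\tau$. The extreme case is {\it finite time
extinction}, where $U(t,\tau)=0$ as soon as $t-\tau$ exceeds a fixed number. Kmit and Lyul'ko
\cite{KL} studied non-autonomous first order hyperbolic systems on an interval that have this
property. They showed that small bounded perturbations of such systems decay exponentially, at a
rate that tends to infinity as the perturbation tends to zero.

For waves in one space dimension, extinction can be produced by friction alone. One can use a
matched damper at an end of a string \cite{CZ}. Castro and Cox \cite{CC} found that a singular
viscous damping also suffices: every finite energy solution of
$$
u_{tt}-u_{xx}+\frac2x\,u_t=0,\qquad u(0,t)=u(1,t)=0,
$$
vanishes for $t>2$. Both examples rest on explicit formulas along the two families of
characteristics. To our knowledge, no bounded domain of dimension $d\ge2$ was known to admit a
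viscous damping with finite time extinction.

We show that every bounded Lipschitz domain admits one, provided that the coefficient may depend
on both $x$ and $t$. Thus the whole energy space is brought to rest by a force $-a(x,t)u_t$ that is
linear, pointwise, memoryless and dissipative. No damping can do this in a time shorter than the
geodesic diameter $\ell$ of the domain. We prove that the bound $\ell$ is sharp for dampings of
variable sign. For nonnegative dampings it is sharp up to finitely many dimensions.

The construction combines two effects. A sequence of about $N\log N$ short pulses that are
constant in $x$ makes the propagator exponentially small in $N$ on a finite band of frequencies.
A pulse that oscillates rapidly in $x$ converts a part of the wave into a high frequency packet.
This packet survives the constant pulses with only a polynomial loss, and further oscillating
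pulses steer it through the domain and convert it back. In this way we add to the propagator an
arbitrary small integral operator, and we choose it to cancel what is left on the band. The new
errors lie at higher frequencies. We remove them by repeating the construction, with the new
constant pulses placed on shorter and shorter time intervals.

The results are stated in Section \ref{sec:statem}. Section \ref{sec:exam} contains the lower bound
for the extinction time and shows which features of the damping are unavoidable. The two effects
just described are established in Section \ref{sec:imp}, and the iteration is carried out in
Section \ref{sec:proof}.

\paragraph{Previous work}
Criteria for finite time extinction of one-dimensional hyperbolic systems are given in \cite{KL2}.
Boundary feedbacks that produce extinction are constructed in \cite{CHOS,CN}, and in \cite{APR} for
networks of strings; see also the survey \cite{HO}. The multidimensional transport equations
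treated in \cite{Bel} reduce to one dimension along characteristics. Individual disappearing
solutions of the multidimensional wave equation with dissipative boundary conditions were studied
by Majda \cite{Maj}.

Freitas, Hefti and Siegl \cite{FHS} extended the example of \cite{CC} to the dampings $2k/x$ with
integer $k\ge2$, for which extinction holds on a subspace of finite codimension. They also raised
the question of the shortest extinction time for the string. For time-independent dampings with
weaker singularities, extinction is excluded by the backward uniqueness theorems of Kleinhenz and
Wang \cite{KW1,KW2}. Exponential decay under time-dependent damping is treated in \cite{Kle,LLTT}.

The closest work is that of Ghisi, Gobbino and Haraux \cite{GGH}. Using pulsating coefficients
$a=a(t)$, they obtain every exponential decay rate for the wave equation, with a period that grows
with the rate. They also obtain a superexponential rate that depends on the spectrum. They ask
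whether, in infinite dimensions, there is a bound on the decay that can be achieved. We show that
for $a=a(t)$ there is such a bound on the square (Section \ref{sec:x}), whereas for $a=a(x,t)$
there is none on any domain (Corollary \ref{cor:smooth}).

The use of pulses as approximate projections comes from \cite{GGH}. Lemma \ref{lem:echo} is a form
of the refocusing of waves by an instantaneous disturbance, known in physics as a time mirror
\cite{BLEFF}. That oscillating coefficients can create nonlocal terms in the limit was observed by
Tartar \cite{Tar}. The correction of errors by ever faster oscillations goes back to Nash
\cite{Nas}.

\section{Problem setting and the main results}\label{sec:statem}

\paragraph{Notation}
Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with Lipschitz boundary.
We write $d_\Omega(x,y)$ for the infimum of the lengths of curves in $\Omega$ joining $x$ and $y$,
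and
$$
\ell=\sup_{x,y\in\Omega}d_\Omega(x,y)<\infty
$$
for the geodesic diameter. For convex $\Omega$ this is the ordinary diameter.

Let $L^2=L^2(\Omega;\R)$ and $H=L^2\times L^2$. Let $D=(-\Delta)^{1/2}$ with Dirichlet boundary
conditions. Its eigenvalues are $0<\la_1\le\la_2\le\dots$, with orthonormal eigenfunctions
$\phi_j$. Bounded functions are identified with multiplication operators. The symbol $\wto$ and the
term {\it weak closure} refer to the weak operator topology. By $\|X\|_{(r)}$ we denote the
distance in norm from an operator $X$ to the operators of rank at most $r$, so that
$\|X\|_{(0)}=\|X\|$. The {\it mass} of a function $a(x,t)$ on a time interval is
$$
|a|_1=\int\|a(\cdot,t)\|_{L^\infty(\Omega)}\,dt,
$$
and $a_-=\max(-a,0)$.

\paragraph{Problem setting}
We consider the problem
\begin{equation}\label{wave}
u_{tt}-\Delta u+a(x,t)u_t=0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega .
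\end{equation}
Its state is $z=(Du,u_t)\in H$, and $\|z\|^2=\int_\Omega(|\nabla u|^2+u_t^2)\,dx$ is the energy.
For $a=0$ the evolution is the unitary group
$$
S(t)=\begin{pmatrix}\cos tD&\sin tD\\-\sin tD&\cos tD\end{pmatrix}.
$$
If $a$ has finite mass on $[\tau,t]$, then Duhamel's formula defines an invertible propagator
$U_a(t,\tau)\in\LL(H)$. The energy identity gives
\begin{equation}\label{energy}
\|U_a(t,\tau)\|\le e^{|a_-|_1},\qquad
\|U_a(t,\tau)-U_b(t,\tau)\|\le e^{|a_-|_1+|b_-|_1}\,|a-b|_1,
\end{equation}
where the masses are taken on $[\tau,t]$.

\begin{defn}\label{def:ext}
A {\it damping} on $(0,T)$ is a function $a(x,t)$ of finite mass on compact subintervals such that
$a_-$ has finite mass on $(0,T)$. It is {\it regular} if it is $C^\infty$ on
$\overline\Omega\times((0,T)\setminus\TT)$ for some finite set $\TT$. It is {\it extinguishing up to
rank $r$} if
$$
\|U_a(t,\tau)\|_{(r)}\to0\quad\mbox{as }\tau\downarrow0,\ t\uparrow T,
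$$
and {\it extinguishing} if this holds with $r=0$.
\end{defn}

If $a$ is extinguishing, then every solution with bounded energy on $(0,T)$ tends to zero in energy
as $t\uparrow T$. In the case of rank $r$, the solutions that tend to zero form a subspace of
codimension at most $r$ in the space of solutions with bounded energy.

\paragraph{Our results}
The main result is the following.

\begin{thm}\label{main}
There exist $T>0$ and a regular extinguishing damping $a\ge0$ on $(0,T)$.
\end{thm}

The second theorem concerns the time that is needed.

\begin{thm}\label{time}
Let $\eps>0$.

{\rm(i)} For some $T<\ell+\eps$ there is a regular extinguishing damping on $(0,T)$ that is bounded
from below.

{\rm(ii)} For some $T<\ell+\eps$ there is a regular damping $a\ge0$ on $(0,T)$ that is
extinguishing up to a finite rank.

{\rm(iii)} If $T<\ell$, then no damping on $(0,T)$ is extinguishing up to a finite rank.
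\end{thm}

Theorem \ref{main} has a consequence that involves no singular coefficients.

\begin{cor}\label{cor:smooth}
Let $T$ be as in Theorem \ref{main}. For every $\eps>0$ there is a smooth $a\ge0$, compactly
supported in $\overline\Omega\times(0,T)$, such that $\|U_a(T,0)\|<\eps$. For every nonincreasing
function $\psi>0$ there is a nonnegative $a\in C^\infty(\overline\Omega\times[0,\infty))$ such that
$$
\|U_a(t,0)\|\le\psi(t)\quad\mbox{for all }t\ge T.
$$
\end{cor}

Finally, extend the damping of Theorem \ref{main} periodically, and consider the Dirichlet problem
for
\begin{equation}\label{pert}
u_{tt}-\Delta u+a(x,t)u_t=f,\qquad t>\tau,
\end{equation}
where $\tau\notin T\Z$. A {\it finite energy solution} is a function $u\in C([\tau,\infty);L^2)$
that solves this problem for $t\notin T\Z$ and whose energy is bounded on bounded time intervals.
No condition is imposed on $u_t$ at the instants $t\in T\Z$. Part (ii) below is the counterpart of
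the $L^2$-stability theorem of \cite{KL}.

\begin{cor}\label{cor:pert}
{\rm(i)} If $f=0$, then for every $z(\tau)\in H$ there is exactly one finite energy solution. It
vanishes for $t\ge\tau+2T$.

{\rm(ii)} Suppose that a finite energy solution of \eqref{pert} satisfies
$\|f(t)\|\le\beta\|z(t)\|$. Then
$$
\|z(t)\|\le e^{2\beta T}\bigl(e^{\beta T}-1\bigr)^k\|z(\tau)\|\quad\mbox{for }t\ge\tau,\
t\notin T\Z,
$$
where $k$ is the number of intervals $[jT,(j+1)T]$, $j\in\Z$, contained in $[\tau,t]$.
\end{cor}

\section{Examples and comments}\label{sec:exam}

\subsection{For the string there is an explicit damping}

On the interval $(0,1)$ take $a=2/t$ for $0<t<1$. Then $tu$ solves the free wave equation, and the
solutions with bounded energy are
$$
u(t)=\frac{\sin tD}{tD}\,u(0).
$$
They are determined by $u(0)$ alone, and $u(1)=0$ because all frequencies are multiples of $\pi$.
If $a$ is extended with period $1$, then $u$ remains zero. This example shows how a singular
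instant acts: it annihilates the velocity and preserves the displacement.

\subsection{Extinction cannot occur before time $\ell$}

We prove Theorem \ref{time}(iii). Since $T<\ell$, there are open balls $B,B'\subset\Omega$ with
$d_\Omega(B,B')>T$. Let $f\in L^2$ vanish outside $B$, and let $u$ solve \eqref{wave} with
$u(\tau)=u_0=D^{-2}f$ and $u_t(\tau)=0$. The difference $w=u-u_0$ has zero data and satisfies
$$
w_{tt}-\Delta w+aw_t=-f.
$$
Waves propagate with speed at most one for the distance $d_\Omega$. This follows from the energy
estimate with the weight $\exp(s(d_\Omega(x,B)-t))$ as $s\to\infty$. Hence $u(t)=u_0$ on $B'$ for
$0<\tau\le t<T$. In terms of the upper left entry of the propagator,
$$
1_{B'}D^{-1}[U_a(t,\tau)]_{11}D^{-1}1_B=1_{B'}D^{-2}1_B .
$$

It remains to see that the operator on the right has infinite rank. The Green function $G$ is real
analytic off the diagonal and tends to infinity on it. For each $k$, the function
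$\det(G(x_i,y_j))_{i,j\le k}$ is analytic on the subset of $\Omega^{2k}$ where $x_i\ne y_j$ for all
$i,j$. This subset is connected because $d\ge2$. The determinant is nonzero if the $x_i$ are
distinct and each $y_i$ is close to $x_i$. Therefore it does not vanish identically on
$(B')^k\times B^k$, and the rank is at least $k$. \qed

\subsection{Dependence on $x$ is essential}\label{sec:x}

Suppose that the number of distinct $\la_j\le R$ is not $O(R)$. This holds for the square
$(0,\pi)^2$, since the numbers $j^2+k^2$ with $1\le k^2\le2j$ are pairwise distinct. We claim that
for every $T$ there is $\psi_0(T)>0$ such that
$$
\|U_a(t,\tau)\|\ge\psi_0(T)\quad\mbox{for all integrable }a=a(t)\ge0\mbox{ and }0\le t-\tau\le T.
$$
Indeed, let $m(\la)=y(t)$, where $y''+ay'+\la^2y=0$, $y(\tau)=1$ and $y'(\tau)=0$. Then
$\|U_a(t,\tau)\|\ge\sup_j|m(\la_j)|$. The equation
$$
y(t)=1-\la^2\int_\tau^t\!\int_\tau^s\exp\Bigl(-\int_\sigma^sa\Bigr)y(\sigma)\,d\sigma\,ds
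$$
shows that $m$ is entire, $m(0)=1$ and $|m(\la)|\le\cosh(T|\la|)$. If the claim failed, Montel's
theorem would give a nonzero entire function of exponential type that vanishes at all $\la_j$. This
contradicts Jensen's formula. So on such domains Theorem \ref{main} and Corollary \ref{cor:smooth}
both fail for coefficients $a=a(t)$.

\subsection{Both end points must be singular}

An extinguishing damping has infinite mass near $0$ and near $T$. Suppose, for instance, that the
mass near $0$ is finite. Then $U_a(s,0)$ is invertible, so $U_a(t,s)\to0$ as $t\uparrow T$ for every
$s<T$. But the solution with $u(s)=\phi_1$, $u_t(s)=0$ satisfies $\|u(t)-\phi_1\|\le C(T-s)$ by
\eqref{energy}. This is a contradiction for $s$ close to $T$. The other end is treated in the same
way.

\subsection{Two questions remain open}

Our dampings act on the whole domain. We do not know whether they can be confined to a given
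subregion satisfying the geometric control condition. We also do not know whether $T$ in Theorem
\ref{main} can be taken arbitrarily close to $\ell$.

\section{Evolution families with impulses}\label{sec:imp}

From now on we fix a number $L>\ell$. Unless stated otherwise, the positive constants $C,c$ and the
meaning of ``$N$ is large'' depend only on $\Omega$ and $L$.

\subsection{Impulses}

An {\it impulse} with multiplier $m\in L^\infty(\Omega)$ is the operator $P_m=\diag(I,m)$ on $H$.
It multiplies the velocity by $m$. A {\it program} on a compact interval $J$ consists of finitely
many impulses, applied at instants of $J$, and of a smooth part
$a\in C^\infty(\overline\Omega\times J)$ that vanishes near the end points of $J$. The propagator of
the program is the time-ordered product of the impulses and of the operators $U_a$ between them.

\begin{lem}\label{lem:smooth}
Let a program contain an impulse at $t_0$ with $0<m_1\le m\le m_2$, where $m_1,m_2$ are constants.
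Remove this impulse and add to the smooth part a pulse $-\varphi(t)\log\tilde m(x)$. Here
$\tilde m\in C^\infty(\overline\Omega)$, $m_1\le\tilde m\le m_2$, and $\varphi\ge0$ is a smooth
function with integral one, supported in a short open subinterval of $J$ adjacent to $t_0$. For
suitable $\tilde m$ and a sufficiently short subinterval, the new propagator is arbitrarily close
to the old one in the strong operator topology.
\end{lem}

\begin{proof}
By mollification we may assume that $m=\tilde m$. Let $b=-\log m$, and expand the propagator over
the short subinterval into the Dyson series, with the pulse as the perturbation. The $k$-th term is
bounded by $\mathrm{const}\cdot\|b\|_\infty^k/k!$. As the subinterval shrinks, this term converges
strongly to $\diag(0,-b)^k/k!$. The sum of these limits is $P_m$.
\end{proof}

We call this operation {\it smoothing}. The pulse is nonnegative if $m_2\le1$, and it can be taken
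independent of $x$ if $m$ is constant. Since $P_m=P_{m/m_0}P_{m_0}$, we may also smooth an impulse
partly, leaving at $t_0$ an impulse with a prescribed constant multiplier $m_0>0$.

\subsection{Polygonal paths}

\begin{lem}\label{lem:path}
There are $\tau_*>0$ and an integer $n_*$ with the following property. Let
$\tau_1,\dots,\tau_n\in[0,\tau_*]$ have sum at least $L$, and let $y\in\R^d$. Then there is a family
of at most $n_*$ polygonal paths $\pi$ from $0$ to $y$, with consecutive side lengths
$\tau_1,\dots,\tau_n$, such that the open sets $\{x:x+\pi\subset\Omega\}$ cover
$\Omega\cap(\Omega-y)$.
\end{lem}

\begin{proof}
Since $\Omega$ is Lipschitz, there are $c,s_0>0$ and a finite set $\Theta$ of unit vectors such that
each $x\in\Omega$ has a direction $\theta(x)\in\Theta$ with $B(x+s\theta(x),cs)\subset\Omega$ for
$0<s\le2s_0$. We decrease $s_0$ so that $\ell+5s_0\le L$. The set
$K=\{x\in\Omega:\dist(x,\partial\Omega)\ge cs_0\}$ is compact. Cover it by finitely many small balls
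and join their centers by almost shortest curves. This gives $\rho\in(0,s_0)$ such that any two
points of $K$ are joined in $\Omega$ by a curve of length at most $\ell+s_0$ that stays at distance
at least $4\rho$ from $\partial\Omega$. Put $\tau_*=\rho/2$.

Let $x,x+y\in\Omega$. We construct a path from $x$ to $x+y$. Its first sides, of total length in
$[s_0,2s_0]$, leave $x$ in the direction $\theta(x)$. Its last sides, also of total length in
$[s_0,2s_0]$, arrive at $x+y$ in the direction $-\theta(x+y)$. The remaining sides have total length
at least $\ell+s_0$ and must join two points of $K$.

Divide these sides into consecutive groups with total lengths in $[\rho,3\rho]$. No side is longer
than half of its group, so a group can be folded into a closed plane polygon. It can also be
straightened. By continuity and rotation, it can produce any displacement that does not exceed its
length. We may therefore place the end points of the groups along a curve as above. This part of
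the path stays at distance at least $\rho$ from $\partial\Omega$.

The translate of the path that starts at $x'\in\Omega\cap(\Omega-y)$ lies in $\Omega$ whenever
$|x'-x|<\rho$, $\theta(x')=\theta(x)$ and $\theta(x'+y)=\theta(x+y)$. So we can take for $n_*$ the
product of $(\#\Theta)^2$ and the number of sets of diameter less than $\rho$ needed to cover
$\Omega$.
\end{proof}

\subsection{Transmission by high frequency waves}

For $W\in\LL(H)$, let $W^\circ\in\LL(L^2)$ be its lower right entry. Let $\Gamma_yf=f(\cdot-y)$,
where functions are extended by zero outside $\Omega$.

\begin{defn}\label{def:link}
An operator $\kappa\in\LL(L^2)$ is a {\it channel} of $W$ if there are sequences of measurable
functions with $|\xi_\nu|,|\xi'_\nu|\le1$ such that
$$
\xi_\nu\wto0,\qquad\xi_\nu'\wto0,\qquad\xi'_\nu W^\circ\xi_\nu\wto\kappa .
$$
We call $W$ a {\it link} of length $\tau\ge0$ and efficiency $\gamma\in(0,1]$ if, for every segment
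$[x,x+y]\subset\Omega$ with $|y|=\tau$, there is an open ball $B$ centered at $x$ such that
$\gamma\,\Gamma_y1_B$ is a channel of $W$.
\end{defn}

Links of positive length are provided by geometric optics.

\begin{lem}\label{lem:link}
Let $\tau>0$ and $a\in C^\infty(\overline\Omega\times[0,\tau])$. Then $U_a(\tau,0)$ is a link of
length $\tau$ and efficiency $\frac14e^{-|a|_1/2}$.
\end{lem}

\begin{proof}
Let the segment be $[x_0,x_0+y]$, with $y=\tau\theta$. Choose $\delta\in(0,\tau)$ such that its
$2\delta$-neighborhood lies in $\Omega$, and let $B=B(x_0,\delta/2)$. For $f\in C_c^\infty(B)$ put
$$
u_\pm=\mp\frac1{2\nu}f_\pm\sin\nu(\theta\cdot x\mp t),\qquad
(\partial_t\pm\theta\cdot\nabla)f_\pm+\frac a2f_\pm=0,\quad f_\pm(\cdot,0)=f.
$$
The function $u_\pm(\cdot,t)$ is supported in $B\pm t\theta$. It solves \eqref{wave} up to an error
$O(1/\nu)$ in $L^2$, for $t\le\tau$ in the case of $u_+$ and for $t\le\delta$ in the case of $u_-$.
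The state of $u_++u_-$ at $t=0$ is $(0,f\cos\nu\theta\cdot x)+O(1/\nu)$.

Continue $u_-$ for $t\ge\delta$ as an exact solution. The distance between $B-\delta\theta$ and
$B+y$ is $\tau>\tau-\delta$, so this solution vanishes on $B+y$ for $t$ near $\tau$. Hence, on
$B+y$,
$$
U_a(\tau,0)^\circ(f\cos\nu\theta\cdot x)=\tfrac12\,w\,(\Gamma_yf)\cos\nu(\theta\cdot x-\tau)+O(1/\nu)
$$
in $L^2$, where
$w(x)=\exp\bigl(-\frac12\int_0^\tau a(x-y+t\theta,t)\,dt\bigr)\ge e^{-|a|_1/2}$. Take
$$
\xi_\nu=1_B\cos\nu\theta\cdot x,\qquad
\xi'_\nu=1_{B+y}\,e^{-|a|_1/2}w^{-1}\cos\nu(\theta\cdot x-\tau).
$$
The assertion follows from $\cos^2\nu(\theta\cdot x-\tau)\wto\frac12$ and the density of
$C_c^\infty(B)$ in $L^2(B)$.
\end{proof}

The next lemma will give links of length zero. It needs no information about reflections at the
boundary.

\begin{lem}\label{lem:echo}
There is a set $\GG\subset(0,\infty)$ of full measure with the following property. Let
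$X=c_0I+\sum_{j=1}^kc_j\cos t_jD$ with $t_j\in\GG$. Let $\zeta$ be a random variable with finitely
many values, mean zero and variance $\sigma^2$. Then there are measurable functions $\xi_\nu$ on
$\Omega$, taking only values of $\zeta$, such that
$$
\xi_\nu\wto0,\qquad\xi_\nu X\xi_\nu\wto\sigma^2c_0I.
$$
\end{lem}

\begin{proof}
Let $Q$ run through the dyadic cubes of side $2^{-\nu}$, and put $E_\nu(X)=\sum_Q1_QX1_Q$. Then
$\|E_\nu(X)\|\le\|X\|$ and $E_\nu(I)=I$. Fix $\delta>0$. For cubes $Q\subset\Omega$ at distance
greater than $\delta$ from $\partial\Omega$, set
$$
g_Q(t)=|Q|^{-1}\langle\cos(tD)1_Q,1_Q\rangle .
$$
By the finite speed of propagation, $g_Q(t)=g(2^\nu t)$ for $|t|\le\delta$, where $g$ is the same
function for the unit cube in $\R^d$. The Riemann--Lebesgue lemma gives $g(s)\to0$ as
$|s|\to\infty$.

We pass to long times by Wiener's argument for positive definite functions. The function $g_Q^2$ is
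the Fourier transform of a positive measure, and $\Lambda(t)=\max(1-|t|/\delta,0)$ has a nonnegative
Fourier transform. Thus, for every $s$,
$$
\int g_Q(t)^2\Lambda(t-s)\,dt\le\int g_Q(t)^2\Lambda(t)\,dt\le\int_{-\delta}^\delta g(2^\nu t)^2\,dt.
$$
The translates of $\Lambda$ by $\delta\Z$ add up to one. Therefore
$\Phi_{\nu,\delta}=\sum_Q|Q|\,|g_Q|$, summed over the cubes under consideration, tends to zero in
$L^2_{loc}(\R)$. We pass to a subsequence along which $\Phi_{\nu,1/j}(t)\to0$ for all $j$ and all
$t$ in a set $\GG$ of full measure. Testing with dyadic step functions of compact support in
$\Omega$, we get $E_\nu(\cos tD)\wto0$ for $t\in\GG$. Hence $E_\nu(X)\wto c_0I$.

Now let $\xi_\nu=\sum_Q\zeta_Q1_Q$ with independent copies $\zeta_Q$ of $\zeta$. For $f,v\in L^2$,
the random variable $\langle\xi_\nu X\xi_\nu f,v\rangle$ has mean
$\sigma^2\langle E_\nu(X)f,v\rangle$. Up to a constant depending on $\zeta$, its variance is at most
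$$
\sum_{Q,Q'}\langle X1_Qf,1_{Q'}v\rangle^2\le\|X\|^2\|f\|^2\max_{Q'}\|1_{Q'}v\|^2\to0 .
$$
Similarly, $\langle\xi_\nu f,v\rangle$ has mean zero and its variance tends to zero. Along a further
subsequence both variables converge almost surely, for all $f,v$ in a countable dense set. Almost
every realization has the required properties.
\end{proof}

\subsection{Filters}

Fix $h_0>0$ such that $h_0\le\tau_*/2$, $h_0\la_1\le1/2$, and all positive rational multiples of
$h_0$ belong to $\GG$. Put $h_k=2^{-k}h_0$. For $N>0$ let
$$
h(N)=h_0N^{-4},
$$
and let $\Pi_N$ be the spectral projection of $D$ for the interval $[0,1/h(N)]$. It acts on $L^2$
and, componentwise, on $H$.

For $N=2^j$ put $K=4j$, so that $h_K=h(N)$, and put $\mu=N^{-16}$. Consider
\begin{equation}\label{filter}
F=S(h_K)P_\mu\Bigl[\,\prod_{k=k_0}^K\bigl(S(h_k)P_\mu\bigr)^{2N}\Bigr]S(h_K).
\end{equation}
We call $F$ the {\it long $N$-filter} if $k_0=0$ and the {\it short $N$-filter} if $k_0=K/2+1$. A
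filter is a contraction and commutes with the spectral projections of $D$. It contains at most
$CN\log N$ impulses, and smoothing them gives nonnegative pulses of total mass at most
$CN\log^2N$. The duration of the short filter is at most $3h_0/N$.

\begin{lem}\label{lem:filter}
Let $N$ be a large power of two. Then $\|F\Pi_N\|\le e^{-cN}$ for the long $N$-filter, and
$\|F(\Pi_N-\Pi_{\sqrt N})\|\le e^{-cN}$ for the short one. Both filters are links of length zero and
efficiency $N^{-14}$.
\end{lem}

\begin{proof}
For each eigenvalue $\la$ in the range in question there is $k\in[k_0,K]$ with
$h_0\la_1\le h_k\la\le1$. On its eigenspace, the operator $P_{\sqrt\mu}S(h_k)P_{\sqrt\mu}$ has norm
at most $\cos(h_0\la_1)+\sqrt\mu$. This operator occurs $2N$ times in \eqref{filter}, and the other
factors are contractions. This proves the two bounds.

We have $F^\circ=p(D)$, where $p$ is a trigonometric polynomial of period $2\pi/h_K$. It is even,
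because conjugation by $\diag(-I,I)$ replaces $D$ by $-D$ in $F$ and preserves $F^\circ$. Replacing
$\mu$ by zero changes $p$ by at most $CN^{-15}\log N$ and gives
$$
p_0(\la)=-\sin^2(h_K\la)\prod_{k=k_0}^K\cos^{2N}(h_k\la)\le0 .
$$
Let $0\le\la\le\la_*=1/(2h_0\sqrt N)$. Then the product is at least $1-N\la^2\sum h_k^2\ge2/3$, and
$\sin^2(h_K\la)\ge h_K^2\la^2/2$. So the mean value of $-p_0$ is at least
$$
\frac{h_K}{2\pi}\int_0^{\la_*}\frac{h_K^2\la^2}3\,d\la=\frac{N^{-27/2}}{144\pi}.
$$
For large $N$, the constant term of $p$ therefore satisfies $|c_0|\ge N^{-14}$. Apply Lemma
\ref{lem:echo} to $X=p(D)$ with $\zeta=\pm1$. For any ball $B$, the sequences $1_B\xi_\nu$ and
$N^{-14}c_0^{-1}\xi_\nu$ show that $N^{-14}1_B$ is a channel of $F$.
\end{proof}

\subsection{Correction of the propagator}

The following proposition is the central step. It shows that pointwise changes of the multipliers
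can add to the propagator any small operator on the low frequencies.

\begin{prop}\label{prop:corr}
There is $c_*>0$ with the following property. Let $N\ge1$, $h=h(N)$ and $W_1=W_n=S(h)$. Let
$W_2,\dots,W_{n-1}$ be links with efficiencies $\gamma_i$ and lengths $\tau_i\le\tau_*$, where
$\tau_2+\dots+\tau_{n-1}\ge L$. For constants $\bar m\in[0,1]$ and $\eta>0$ put
$$
\bar U=P_{\bar m}W_nP_{\bar m}\cdots P_{\bar m}W_1P_{\bar m},\qquad
\gamma=\min(\eta^{n-1},\eta^{n+1})\,\gamma_2\cdots\gamma_{n-1}.
$$
Suppose that $E\in\LL(H)$ satisfies
\begin{equation}\label{small}
E=\Pi_NE\Pi_N,\qquad\|E\|\le c_*h^{d+2}\gamma .
\end{equation}
Then $\bar U-E$ belongs to the weak closure $\cal W$ of the set of operators
\begin{equation}\label{prod}
P_{m_n}W_nP_{m_{n-1}}\cdots P_{m_1}W_1P_{m_0},\qquad\|m_i-\bar m\|_\infty\le\eta .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:link}, $W_1$ and $W_n$ are links of length $\tau_1=\tau_n=h\le\tau_*$ and
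efficiency $\gamma_1=\gamma_n=1/4$. For $z=(z_1,z_2)\in H$ and $v\in L^2$ define
$$
Y_0z=z_2,\quad Y_1z=(S(h)P_{\bar m}z)_2,\quad Z_{n-1}v=P_{\bar m}S(h)(0,v),\quad Z_nv=(0,v).
$$

{\it Step 1. Chains of channels.} A {\it chain} consists of indices $\alpha\in\{0,1\}$ and
$\beta\in\{n-1,n\}$, of channels $\kappa_i$ of $W_i$ for $\alpha<i\le\beta$, and of bounded
functions $\chi_i$ for $\alpha\le i\le\beta$. We set $\chi_i=0$ for the other $i$. Consider finitely
many chains, labeled by $p$, such that
\begin{equation}\label{budget}
\sum_p|\chi_{p,i}|\le1\quad\mbox{for every }i.
\end{equation}
We claim that
\begin{equation}\label{chains}
\bar U+\sum_p\eta^{\beta_p-\alpha_p+1}Z_{\beta_p}\,\chi_{p,\beta_p}\kappa_{p,\beta_p}\cdots
\chi_{p,\alpha_p+1}\kappa_{p,\alpha_p+1}\chi_{p,\alpha_p}\,Y_{\alpha_p}\in{\cal W}.
\end{equation}
Let $\xi_{p,i},\xi'_{p,i}$ be the sequences that define $\kappa_{p,i}$. Each pair $(p,i)$ has its own
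sequence index. Set $\xi'_{p,\alpha_p}=\xi_{p,\beta_p+1}=1$ and
$$
P_{m_i}=P_{\bar m}+\eta\sum_p\diag\bigl(0,\chi_{p,i}\,\xi'_{p,i}\,\xi_{p,i+1}\bigr).
$$
These multipliers are admissible by \eqref{budget}. Expand the product \eqref{prod}, and let the
sequence indices tend to infinity one after another.

Consider the limit for a pair $(p,i)$. A term of the expansion contains $\xi_{p,i}$ exactly when it
uses the summand $p$ of the impulse $i-1$. It contains $\xi'_{p,i}$ exactly when it uses the summand
$p$ of the impulse $i$. All its other factors are fixed bounded operators. So a term containing only
one of the two functions tends weakly to zero. In a term containing both, the factor
$\xi'_{p,i}W_i^\circ\xi_{p,i}$ is replaced by $\kappa_{p,i}$.

Consequently, a term that survives all the limits and uses the chain $p$ at some impulse uses it at
all the impulses $\alpha_p,\dots,\beta_p$. Every chain includes the impulse $1$, so such a term uses
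no other chain. This proves \eqref{chains}.

\smallskip
{\it Step 2. Reduction to integral operators.} On an eigenspace with $\la\le1/h$, the column
$(Y_0,Y_1)$ and the row $(Z_{n-1},Z_n)$ are the matrices
$$
\begin{pmatrix}0&1\\-\sin h\la&\bar m\cos h\la\end{pmatrix},\qquad
\begin{pmatrix}\sin h\la&0\\\bar m\cos h\la&1\end{pmatrix}.
$$
Their inverses have norm at most $C/h$. Hence
$$
-E=\sum_{\alpha,\beta}Z_\beta K_{\alpha\beta}Y_\alpha,\qquad
K_{\alpha\beta}=\Pi_NK_{\alpha\beta}\Pi_N,\qquad\|K_{\alpha\beta}\|\le Ch^{-2}\|E\|.
$$
The Dirichlet heat kernel at time $h^2$ is bounded by $(4\pi h^2)^{-d/2}$, which gives
$\sum_{\la_j\le1/h}\phi_j(x)^2\le h^{-d}$. So the four operators $K_{\alpha\beta}$ have continuous
kernels on $\Omega\times\Omega$, bounded by $Ch^{-d-2}\|E\|\le Cc_*\gamma$.

\smallskip
{\it Step 3. Reduction to translations.} Cutting off the kernels near the boundary, we approximate
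each $K_{\alpha\beta}$ strongly by an operator whose kernel $k\in C_c(\Omega\times\Omega)$ obeys the
same bound. This operator equals
$$
\int_{|y|\le\ell}\Gamma_yk_y\,dy,\qquad k_y(x)=k(x+y,x).
$$
We replace the integral by Riemann sums, which converge strongly. We then split each $k_y$ by a
partition of unity subordinate to the cover of Lemma \ref{lem:path}, with the side lengths
$\tau_{\alpha+1},\dots,\tau_\beta$. This cover has at most $n_*$ elements. Thus, if $c_*$ is small
enough, $-E$ lies in the strong closure of the finite sums
\begin{equation}\label{sums}
\sum_p\omega_pZ_{\beta_p}\Gamma_{y_p}f_pY_{\alpha_p},\qquad
\omega_p>0,\quad\sum_p\omega_p\le\frac12,\quad|f_p|\le\frac\gamma{16}.
\end{equation}
Here $f_p\in C_c(\Omega)$, and $\supp f_p+\pi_p\subset\Omega$ for a polygonal path $\pi_p$ whose
vertices satisfy
$$
\pi_{p,\alpha_p}=0,\qquad|\pi_{p,i}-\pi_{p,i-1}|=\tau_i,\qquad\pi_{p,\beta_p}=y_p .
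$$
It suffices to prove that the sum of $\bar U$ and an operator \eqref{sums} belongs to $\cal W$.

\smallskip
{\it Step 4. Separation of the paths.} Choose disjoint closed intervals $I_p\subset(0,1)$ of lengths
$\omega_p$. By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers
$\nu\to\infty$ along which the distance from the first coordinate of each $\nu\pi_{p,i}$ to $\Z$
tends to zero. Put
$$
A_p=\{x\in\supp f_p:\nu x_1\in I_p+\Z\}.
$$
For large $\nu$ and each fixed $i$, the sets $A_p+\pi_{p,i}$ are pairwise disjoint.

Since $\supp f_p$ is compact, we can split $A_p$ into finitely many disjoint measurable pieces $A$
with the following property. For each $i\in(\alpha_p,\beta_p]$, the set $A+\pi_{p,i-1}$ lies in a
ball $B$ for which $\gamma_i\Gamma_{\pi_{p,i}-\pi_{p,i-1}}1_B$ is a channel of $W_i$. To each piece
we assign the chain formed by these channels and by the functions
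$$
\chi_{\alpha_p}=\frac{f_p1_A}{\eta^{\beta_p-\alpha_p+1}\gamma_{\alpha_p+1}\cdots\gamma_{\beta_p}},
\qquad\chi_i=1_{A+\pi_{p,i}}\quad(\alpha_p<i\le\beta_p).
$$
The denominator is at least $\gamma/16$. So all these functions are bounded by one, and
\eqref{budget} holds by disjointness. Now \eqref{chains} reads
$$
\bar U+\sum_pZ_{\beta_p}\Gamma_{y_p}f_p1_{A_p}Y_{\alpha_p}\in{\cal W}.
$$
Since $f_p1_{A_p}\wto\omega_pf_p$ as $\nu\to\infty$, the proof is complete.
\end{proof}

\section{Proof of the extinction theorems}\label{sec:proof}

\subsection{The inductive step}

In this section $N$ is a large power of two.

\begin{defn}\label{def:scheme}
An {\it $(N,r)$-scheme} is a program on an interval $J$, with smooth part $a$ and propagator $U$,
whose impulses all have the multiplier $1-2/N$ and are located at a finite set $\TT$ of interior
points of $J$, one at each point, such that

(a) $|J|\ge L$, and $\TT$ divides $J$ into intervals of length at most $(1-1/N)\tau_*$;

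(b) $\#\TT\le N^{3/2}$ and $|a|_1\le N^{3/2}$;

(c) $\|\Pi_NU\Pi_N\|_{(r)}<e^{-N^2}$.
\end{defn}

The weak impulses at $\TT$ are kept so that the next step can modulate them without making the
damping negative.

\begin{lem}\label{lem:step}
Let an $(N,r)$-scheme on $J$ be given, with $N$ large. Then there is an $(N^2,r)$-scheme with the
same set $\TT$ on an interval $J'$ that extends $J$ by at most $4h_0/N^2$ on each side. Its smooth
part is obtained from $a$ by adding the following nonnegative pulses:
\begin{itemize}
\item pulses independent of $x$, supported in $J'\setminus J$, whose total mass on each side of $J$
is at least $1$;
\item $\#\TT+6$ pulses of mass at most $4/N$ each, of which six are supported in $J'\setminus J$ and
the others within distance $1/N$ of $\TT$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\Pi=\Pi_N$, $\Pi'=\Pi_{N^2}$, $h=h(N^2)$ and $P=P_{1-2/N}$. Let $F$ be the short
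$N^2$-filter. We extend the program on both sides so that its propagator becomes
$$
\bar U=V_+UV_-,\qquad V_-=PFPS(h)P,\qquad V_+=PS(h)PFP .
$$
Each side is lengthened by at most $4h_0/N^2\le2\tau_*/N^2$. Hence (a) holds with $N^2$ in place
of $N$.

By (c), there is $R=\Pi R\Pi$ of rank at most $r$ with $\|\Pi U\Pi-R\|<e^{-N^2}$. Put
$E=\Pi'\bar U\Pi'-V_+RV_-$. The contractions $V_\pm$ commute with $\Pi$ and $\Pi'$, so
$$
E=V_+(\Pi U\Pi-R)V_-+V_+(\Pi'-\Pi)U\Pi'V_-+V_+\Pi U(\Pi'-\Pi)V_- .
$$
We have $\|U\|\le\exp(N^{3/2})$ by (b) and \eqref{energy}. Lemma \ref{lem:filter} now gives
\begin{equation}\label{error}
\|E\|\le e^{-N^2}+2\exp(N^{3/2}-cN^2).
\end{equation}

The operator $\bar U$ has the form required in Proposition \ref{prop:corr}, with $N^2$ in place of
$N$, $\bar m=1-2/N$ and $n+1=\#\TT+6$. The links $W_2$ and $W_{n-1}$ are the two filters. Between
them stand the propagators $U_a$ over the $\#\TT+1$ subintervals of $J$. Take $\eta=1/N$. By Lemmas
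\ref{lem:link} and \ref{lem:filter} and by (b),
$$
\gamma=N^{-\#\TT-6}\;4^{-\#\TT-1}\,e^{-|a|_1/2}\,N^{-56}\ge\exp(-CN^{3/2}\log N).
$$
Together with \eqref{error}, this gives \eqref{small} for large $N$.

The operator $\Pi'(\bar U-E)\Pi'=V_+RV_-$ has rank at most $r$, and $\Pi'$ has finite rank. So the
proposition provides multipliers
$$
1-3/N\le m_i\le1-1/N
$$
for which the resulting propagator $U'$ satisfies $\|\Pi'U'\Pi'\|_{(r)}<e^{-N^4}$. This is (c) with
$N^2$ in place of $N$.

Finally we apply Lemma \ref{lem:smooth}, with errors so small that this strict inequality persists.
We smooth completely the impulses of the filters and the six other impulses outside $\TT$, placing
the pulses in $J'\setminus J$. At the points of $\TT$ we leave the multiplier $1-2/N^2$ and smooth
the factor $m_i/(1-2/N^2)$, whose values lie in $[1-3/N,1]$. The pulses obtained are as described in
the lemma. The new smooth part has mass at most
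$$
N^{3/2}+CN^2\log^2N+4(\#\TT+6)/N\le N^3,
$$
which gives (b).
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{prop:limit}
Let an $(N,r)$-scheme on $J$ with smooth part $a_0$ be given, with $N$ large. After a translation
in time, $J$ is contained in an interval $(0,T)$ with $T\le|J|+C/N$, on which there is a regular
damping $a\ge a_0$ that is extinguishing up to rank $r$.
\end{prop}

\begin{proof}
Iterating Lemma \ref{lem:step}, we obtain $(N_l,r)$-schemes with $N_l=N^{2^l}$, on increasing
intervals $J_l=[s_l,t_l]$, with smooth parts $a_l$ and propagators $U_l$. The union of the $J_l$ is
an open interval of length at most $|J|+C/N$, which we take to be $(0,T)$. Extend the $a_l$ by zero
and put $a=\lim a_l\ge a_0$. A compact subset of $(0,T)\setminus\TT$ meets only finitely many
pulses, so $a$ is regular. Separating the two kinds of pulses, we can write
\begin{equation}\label{split}
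a(x,t)=\bar a(t)+b(x,t).
\end{equation}
Here $b$, which includes $a_0$, has finite mass on $(0,T)$. The function $\bar a\ge0$ is smooth on
$(0,T)$ and is not integrable near either end point.

In the rest of the proof the constants may depend on the initial scheme. The smooth parts added
after step $l$ have mass at most $C/N_l$ on $J_l$, and each impulse of the $l$-th scheme differs
from the identity by $2/N_l$. So \eqref{energy} gives $\|U_a(t_l,s_l)-U_l\|\le C/N_l$. By (c),
\begin{equation}\label{low}
\|\Pi_{N_l}U_a(t_l,s_l)\Pi_{N_l}\|_{(r)}\to0 .
\end{equation}

We turn to the high frequencies. The contractions $U_{\bar a}$ act separately on the eigenspaces
of $D$. On the eigenspace of $\la$, the matrix $S(-t)\diag(0,1)S(t)$ is the sum of $\frac12I$ and of
terms oscillating with frequency $2\la$. An integration by parts therefore shows that, for fixed
$0<s'<s<T$, the norm of $U_{\bar a}(s,s')$ on this eigenspace tends to
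$\exp(-\frac12\int_{s'}^s\bar a)$ as $\la\to\infty$.

Let $\eps>0$. Choose $s<\min(\eps,T/2)$ such that $b$ has mass less than $\eps$ on
$(0,s)\cup(T-s,T)$. Then choose $s'<s$ such that the integrals of $\bar a$ over $(s',s)$ and over
$(T-s,T-s')$ exceed $2\log(1/\eps)$. Comparing $U_a$ with $U_{\bar a}$ by \eqref{energy}, we obtain
for all large $l$
\begin{equation}\label{high}
\|U_a(s,\tau)(I-\Pi_{N_l})\|+\|(I-\Pi_{N_l})U_a(t,T-s)\|\le C\eps
\quad\mbox{if }\tau\le s',\ t\ge T-s'.
\end{equation}
All the operators $U_a(t,\tau)$ are bounded by a single constant. Hence \eqref{low} and \eqref{high}
give $\|U_a(t_l,s_l)\|_{(r)}\le C\eps$ for large $l$. The same bound, with another $C$, then holds
for $U_a(t,\tau)$ whenever $\tau\le s_l$ and $t\ge t_l$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{time}}

By Proposition \ref{prop:limit}, it remains to construct suitable initial schemes. Divide an
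interval of length $L$ into $n_0$ equal parts of length at most $\tau_*/2$. The $n_0$ operators
$S(L/n_0)$ are links of efficiency $1/4$. We call them the {\it free links}.

\paragraph{Theorem \ref{main}}
Apply Proposition \ref{prop:corr} with $\bar m=1/2$ and $\eta=1/4$. As $W_2,\dots,W_{n-1}$ we take
the long $N$-filter, the free links, and the long $N$-filter again. Then $n$ does not depend on $N$,
and $\gamma\ge cN^{-28}$. By Lemma \ref{lem:filter}, the operator $E=\Pi_N\bar U\Pi_N$ has norm at
most $e^{-cN}$. So \eqref{small} holds for large $N$, and there are multipliers
$1/4\le m_i\le3/4$ for which the propagator $U$ satisfies
\begin{equation}\label{start}
\|\Pi_NU\Pi_N\|<e^{-N^2}.
\end{equation}

Counting those inside the filters, this program has at most $CN\log N$ impulses. Their multipliers
take values in $[N^{-16},3/4]$, and consecutive impulses are at most $\tau_*/2$ apart. We smooth the
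first and the last impulse completely, and all the others partly, leaving the multiplier $1-2/N$.
This can be done without violating \eqref{start}. The resulting smooth part is nonnegative and has
mass at most $CN\log^2N$. For large $N$ we have obtained an $(N,0)$-scheme with $a_0\ge0$. \qed

\paragraph{Theorem \ref{time}(i)}
Take $L=\ell+\eps/2$. Apply Proposition \ref{prop:corr} to the free links alone, with $\bar m=0$ and
$\eta=N^{4d+9}$. Then $c_*h^{d+2}\gamma\ge cN$, while $E=\Pi_N\bar U\Pi_N$ has norm at most one. For
large $N$ we obtain \eqref{start} with $n_0+3$ real multipliers satisfying $|m_i|\le\eta$.

These multipliers may be negative, so we must first replace them by positive ones. Given $m$ with
$|m|\le\eta$, define a function $0\le g\le1$ by $m=\eta(1-3g^2)$. For $2\delta\in\GG$ put
$$
W=S(\delta)P_{1/2}S(\delta),\qquad\mbox{so that}\qquad W^\circ=-\tfrac14I+\tfrac34\cos2\delta D .
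$$
Let $\zeta$ take the values $-1$ and $24$ with probabilities $24/25$ and $1/25$. It has mean zero
and variance $24$. With the functions $\xi_\nu$ given by Lemma \ref{lem:echo} for $X=W^\circ$,
$$
P_{2\eta(1+g\xi_\nu/2)}\,W\,P_{1+g\xi_\nu/2}\wto P_{2\eta}\Bigl(W-\diag\bigl(0,\tfrac32g^2\bigr)\Bigr).
$$
As $\delta\to0$, the right-hand side tends strongly to $P_m$. The left-hand side contains three
impulses, and their multipliers take values in $[1/2,26\eta]$.

We replace the impulses $P_{m_i}$ by such triples, one at a time and preserving \eqref{start}. This
lengthens the time interval by an arbitrarily small amount. We then smooth the $3(n_0+3)$ impulses
as in the proof of Theorem \ref{main}. The smooth part $a_0$ is bounded and has mass at most
$C\log N$. For large $N$ this gives an $(N,0)$-scheme on an interval of length less than
$L+\eps/4$, and Proposition \ref{prop:limit} yields $T<\ell+\eps$. \qed

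\paragraph{Theorem \ref{time}(ii)}
Take $L=\ell+\eps/2$ and a large $N$. Separate the free links by impulses with the multiplier
$1-2/N$. This is an $(N,r)$-scheme with $a_0=0$, where $r$ is the rank of $\Pi_N$ in $H$. \qed

\subsection{Proof of the corollaries}

\paragraph{Corollary \ref{cor:smooth}}
Let $a$ be the damping constructed for Theorem \ref{main}, and choose $0<\tau<t<T$ with
$\|U_a(t,\tau)\|<\eps$. The coefficient $a1_{[\tau,t]}$ gives a propagator on $[0,T]$ of the same
norm. It belongs to $L^1((0,T);C(\overline\Omega))$, so it can be approximated in mass by smooth
nonnegative functions with compact support in $\overline\Omega\times(0,T)$. The first assertion
follows from \eqref{energy}. For the second, use on each interval $[(k-1)T,kT]$ such a coefficient
with $\eps=\psi((k+1)T)$. Since the propagators are contractions,
$\|U_a(t,0)\|\le\psi((k+1)T)\le\psi(t)$ for $kT\le t\le(k+1)T$. \qed

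\paragraph{Corollary \ref{cor:pert}}
Let $u$ solve \eqref{pert} on $(0,T)$ with bounded energy and with $f\in L^1((0,T);L^2)$. Then $u$
extends to a Lipschitz function from $[0,T]$ to $L^2$. We claim that
\begin{equation}\label{period}
\|z(t)\|\le\|Du(0)\|+\int_0^t\|f\|,\qquad\|Du(T)\|\le\int_0^T\|f\| .
\end{equation}
By Duhamel's formula,
\begin{equation}\label{duh}
\|z(t)\|\le\|U_a(t,\tau)z(\tau)\|+\int_\tau^t\|f\|,\qquad0<\tau<t<T.
\end{equation}
Letting $\tau\downarrow0$ and $t\uparrow T$ gives the second bound in \eqref{period}, because $a$ is
extinguishing and the norm is weakly lower semicontinuous.

By \eqref{split}, each coefficient $v=\langle u_t,\phi_j\rangle$ is bounded and satisfies
$v'+\bar av\in L^1(0,T)$. Since $\bar a\ge0$ is not integrable near $0$, it follows that
$v(\tau)\to0$ as $\tau\downarrow0$. Thus $\Pi_{N_l}z(\tau)\to(\Pi_{N_l}Du(0),0)$ for every $l$. For
$0<\eps<t$, the estimate \eqref{high} now gives
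$$
\limsup_{\tau\downarrow0}\|U_a(t,\tau)z(\tau)\|\le\|Du(0)\|+C\eps\sup\|z\| .
$$
As $\eps$ is arbitrary, \eqref{duh} yields the first bound in \eqref{period}.

Let $f=0$. By \eqref{period}, a solution on a period is determined by its initial displacement, and
its final displacement is zero. A solution with a given $u(0)\in H^1_0(\Omega)$ is obtained as a
weak-$*$ limit of the solutions $U_a(\cdot,\tau)(Du(0),0)$ as $\tau\downarrow0$. Since
$[\tau,\tau+2T]$ contains a full period, this proves (i).

In the situation of (ii), Gronwall's lemma and \eqref{period} give
$\|z(t)\|\le e^{\beta(t-jT)}\|Du(jT)\|$ on the period $(jT,(j+1)T)$. The second bound in
\eqref{period} then gives
$$
\|Du((j+1)T)\|\le\bigl(e^{\beta T}-1\bigr)\|Du(jT)\| .
$$
The incomplete periods at the two ends of $[\tau,t]$ contribute a factor of at most $e^{\beta T}$
each. \qed

\end{document}
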